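# Evaluating Data-Driven Policies on Arbitrary Feasible Regions in the Small-Data, Large-Scale Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the out-of-sample performance of a data-driven policy can be estimated from the data that produced it, given one noisy prediction for each of $n$ objective coefficients. Existing guarantees that hold uniformly over a policy class require a separable or weakly-coupled feasible region. We remove this requirement. For any feasible region and any class of complexity $L$, relative error of order $(L/\sqrt n)^{1/4}$ is achievable. For a Lipschitz plug-in class with $d$ parameters and slopes bounded away from zero, $L=O(d\log n)$. Lower bounds show that uniformly consistent evaluation is possible in the worst case if and only if $L=o(\sqrt n)$. They also determine the minimax risk in every moment of order $p\ge4$, up to constants when $p>4$ and up to a logarithm when $p=4$. For weakly-coupled problems, we give an explicit estimator that improves the relative errors $\tilde O(n^{-1/3})$ and $\tilde O(n^{-1/4})$ of Gupta, Huang and Rusmevichientong to the optimal $\tilde O(n^{-1/2})$.

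## 1. Introduction

Consider the problem
$$\min_{x\in\mathcal X}\ \mu^\top x,\qquad \mathcal X\subseteq[0,1]^n,$$
where $\mathcal X$ is known and $\mu$ is observed only through a noisy prediction $Z$. A policy $x(Z)$ has out-of-sample performance $\mu^\top x(Z)$, typically of order $n$. Its in-sample performance $Z^\top x(Z)$ is optimistic by an amount of the same order. With little data per coefficient, holding out a test set changes the policy being evaluated.

Gupta, Huang and Rusmevichientong (2021), henceforth GHR, address this difficulty with their Variance Gradient Correction (VGC). Their main results bound its error uniformly over a policy class, as policy learning requires. The relative error is $\tilde O(n^{-1/3})$ for problems weakly coupled by variables (their Theorem 4.3) and $\tilde O(n^{-1/4})$ for problems weakly coupled by constraints (their Theorem 4.7). Throughout, we use the numbering of their arXiv version.

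These results raise two questions. Is weak coupling necessary for uniform evaluation? When it holds, what is the best rate? We answer both.

### 1.1. Our Contributions

1. **Arbitrary feasible regions.** For any class of complexity $L$ and any $u>0$, some estimator has uniform relative error at most $u$, except with probability $O(L/(u^4\sqrt n))$ (Theorem 3.1). No stability or coupling assumption is needed.

2. **Lower bounds.** At any fixed small accuracy $u$, the order $L/\sqrt n$ of this probability cannot be improved (Theorem 3.2). Hence $\sqrt n$ is the exact threshold for the complexity, and exponential tail bounds are impossible in general. We also obtain the minimax rate in moments of order $p\ge4$ (Corollary 3.3).

3. **Weakly-coupled problems.** An explicit estimator, based on $O(\log n)$ decoupled solves, has uniform relative error $\tilde O(n^{-1/2})$ for both problem classes of GHR (Theorem 4.2 and Corollary 4.3). The exponent is optimal.

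4. **Computable procedures for arbitrary regions.** One additional solve evaluates a given plug-in policy to relative error $O(n^{-1/6})$. One randomized split learns a policy with relative regret $O((L/\sqrt n)^{1/3})$ (Propositions 3.4 and 3.5).

Our results have two limitations. The estimator of Theorem 3.1 comes from a minimax theorem, and we do not know how to compute it efficiently. Also, a gap remains for moments of order $p<4$: when $L\asymp\log n$, the optimal relative error lies between $n^{-1/6}$ and $n^{-1/8}$, up to logarithms.

### 1.2. A Motivating Example: A Single Coupling Variable

Let $\mathcal X=\{\mathbf 0,\mathbf 1\}$, $\mu=0$ and $Z\sim\mathcal N(0,I)$. For $\theta\in[-1,1]$, plug in the costs $Z_j-\theta$. The plug-in value is $V(Z,\theta)=\min\{0,\sum_j(Z_j-\theta)\}$, and the VGC with step $h$ is
$$D(Z,\theta)=\frac1h\sum_{j=1}^n\mathbb E\big[V(Z+\delta_je_j,\theta)-V(Z,\theta)\mid Z\big],\qquad \delta_j\sim\mathcal N(0,h^2+2h).$$
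With high probability, the class contains $\theta=\frac1n\sum_jZ_j$. At this value each summand equals $\mathbb E\min\{0,\delta_j\}$, so $|D|\ge n/\sqrt{\pi h}$. The in-sample optimism is only $O_p(\sqrt n)$.

This problem is coupled by one binary variable. Theorem 4.3 of GHR must therefore be read with the coupling variables held fixed inside the correction, which is the quantity its proof bounds. We compare with that reading. The example also shows why uniformity is delicate: a class can sweep across a tie that any single policy is unlikely to meet.

### 1.3. Relationship to Prior Work

Gupta and Rusmevichientong (2021) obtain relative error $\tilde O(n^{-1/3})$ for linear programs with few constraints. Chen et al. (2025) obtain $\tilde O(n^{-1/2})$ for coordinatewise threshold rules by means of a sinc kernel. Corollary 4.3(ii) is closest to their work, since fixing the dual variables produces threshold rules. Theorem 4.2 also covers multidimensional subproblems with arbitrary solution maps.

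Splitting a Gaussian observation by adding and subtracting noise underlies the coupled bootstrap (Oliveira et al. 2024), data fission (Leiner et al. 2023) and antithetic cross-validation (Liu et al. 2024). Extrapolating in the amount of added noise goes back to Cook and Stefanski (1994). The use of Chebyshev nodes to stabilize such extrapolation appears, for example, in Low et al. (2019).

Theorem 3.1 uses the fact that changing the noise level by a factor $1+o(n^{-1/2})$ is statistically undetectable. This fact drives sample amplification (Axelrod et al. 2020) and the bound of Dytso et al. (2016) on the width of phase transitions in mean squared error. Feldman et al. (2026) apply sample amplification to the estimation of data-dependent probabilities. We have not been able to compare their results with ours in detail, and we claim no priority for the general link between amplification and data-dependent estimation.

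Finally, our rotation argument is the Maurey–Pisier method (Pisier 1986). Our lower bound adapts information-density arguments from channel coding (Polyanskiy et al. 2010).

## 2. Model

We write $|v|_p$ for the $\ell_p$ norm of a vector and $\|X\|_q=(\mathbb E|X|^q)^{1/q}$ for moments. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $C_\mu$, $\nu_{\min}$ and $a_{\min}$ below. We take $n\ge3$ and assume that all suprema are measurable, as they are when the index sets are countable.

### 2.1. Data

We use the data model of GHR.

**Assumption 2.1 (Gaussian Predictions).** *We observe $Z=\mu+\xi$, where $\xi\sim\mathcal N(0,\Sigma)$ and $\Sigma=\operatorname{diag}(1/\nu_j)$ is known. Moreover, $\nu_j\ge\nu_{\min}>0$ and $\mu\in\mathcal M=[-C_\mu,C_\mu]^n$.*

Throughout, $\zeta$ denotes an independent copy of $\xi$.

### 2.2. Policy Classes and Their Complexity

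A policy class is a family of measurable maps $x(\cdot,\theta):\mathbb R^n\to\mathcal X$, indexed by $\theta\in\Theta$, where $\mathcal X\subseteq[0,1]^n$ is compact. It is an *affine plug-in class* if
$$x(z,\theta)\in\arg\min_{x\in\mathcal X}r(z,\theta)^\top x,\qquad r_j(z,\theta)=a_j(\theta)z_j+b_j(\theta),$$
with ties broken arbitrarily. We denote the optimal value by $V(z,\theta)$.

An estimator is a function $\hat U(\theta)$ computed from $Z$ and, possibly, independent randomness. Its *uniform relative error* is
$$\mathcal E=\frac1n\sup_{\theta\in\Theta}\big|\hat U(\theta)-\mu^\top x(Z,\theta)\big|.$$

**Definition 2.2 (Complexity).** *Let $L\ge\log n$. A class has complexity at most $L$ if either of the following holds.*

*(F) For every $z$, the set $\{x(z,\theta):\theta\in\Theta\}$ has at most $e^L$ elements.*

*(P) It is an affine plug-in class with $|a_j(\theta)|\ge a_{\min}>0$ for all $j$ and $\theta$. Moreover, there is $\Theta_0\subseteq\Theta$ with $|\Theta_0|\le e^L$ such that each $\theta$ has a $\theta_0\in\Theta_0$ with $|a(\theta)-a(\theta_0)|_\infty\le1/n$ and $|b(\theta)-b(\theta_0)|_\infty\le1/n$.*

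Condition (F) allows arbitrary policies. Condition (P) does not involve $\mathcal X$. If $\Theta\subset\mathbb R^d$ is bounded, the $a_j$ and $b_j$ are Lipschitz, and the slopes are bounded away from zero, then (P) holds with $L=O(d\log n)$. Such a class can still produce exponentially many decisions. The next lemma shows that a fresh test set would nevertheless evaluate all of them accurately.

**Lemma 2.3 (Error of an Independent Test Set).** *If the class has complexity at most $L$, then for every $\mu\in\mathcal M$,*
$$\Big\|\sup_{\theta\in\Theta}|\zeta^\top x(Z,\theta)|\Big\|_L\le C_0\sqrt{nL},$$
*where $C_0$ depends only on $C_\mu$, $\nu_{\min}$ and $a_{\min}$.*

The proof is in Appendix B.1.

## 3. Estimating Out-of-Sample Performance on Arbitrary Feasible Regions

The results of this section depend on the complexity through
$$\kappa=L/\sqrt n.$$

### 3.1. A Uniform Guarantee

**Theorem 3.1 (Uniform Evaluation without Weak Coupling).** *Suppose Assumption 2.1 holds and the class has complexity at most $L\le\sqrt n$.*

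*(i) For every $u>0$, there is an estimator with*
$$\sup_{\mu\in\mathcal M}\mathbb P(\mathcal E>u)\le C\kappa/u^4.$$

*(ii) For every $p\ge1$, there is an estimator with*
$$\sup_{\mu\in\mathcal M}\mathbb E\,\mathcal E^p\le C_p\begin{cases}\kappa^{p/4},&p<4,\\ \kappa\log(e/\kappa),&p=4,\\ \kappa,&p>4,\end{cases}$$
*where $C_p$ may also depend on $p$.*

*In both cases the estimator has the form $\hat U(\theta)=\hat\mu(Z)^\top x(Z,\theta)$.*

For a plug-in class satisfying (P) with a fixed number of parameters, the absolute error is thus $\tilde O(n^{7/8})$, whatever the feasible region.

**Proof Intuition.** By the minimax theorem, it suffices to treat each prior on $\mu$. Imagine a small test set with $\tau$ times the precision of $Z$. It would evaluate the class to relative error $\sqrt{L/(n\tau)}$. Yet it would move the posterior mean by only about $(\tau\sqrt n)^{1/2}$ per coordinate, because the combined data look almost like $Z$. The posterior mean given $Z$ alone must therefore already be accurate. Balancing the two terms gives $\kappa^{1/4}$. Appendix B.2 has the details.

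### 3.2. Lower Bounds

**Theorem 3.2 (Limits of Uniform Evaluation).** *Let $\nu_j=1$ and $C_\mu=1$. There are absolute constants $c>0$ and $n_0$ with the following property. For $n\ge n_0$, $\log n\le L\le\sqrt n$ and $0<u\le1/120$, there exist $\mathcal X\subseteq\{0,1\}^n$ and at most $e^L$ plug-in policies, with $r(z,\theta)=z+b(\theta)$ and $|b(\theta)|_\infty\le32$, such that every estimator satisfies*
$$\sup_{\mu\in\mathcal M}\mathbb P(\mathcal E\ge u)\ \ge\ c\min\Big\{1,\ \frac{\kappa}{u^3}\max\Big(u^2,\frac1{\log n}\Big)\Big\}.$$

These policies are sample average approximations with bounded offsets, and the class satisfies both (F) and (P).

In the construction, the feasible region is a random code whose rate is close to channel capacity, and each policy decodes one part of the code. With probability of order $\kappa$, one policy finds the true codeword, but the data do not reveal which one. The proof is in Appendix C.

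To summarize the two theorems, take $\nu_j=C_\mu=a_{\min}=1$. Let $\mathcal R_p(n,L)$ be the supremum of $\inf_{\hat U}\sup_\mu\|\mathcal E\|_p$ over all feasible regions and all classes of complexity at most $L$.

**Corollary 3.3 (Minimax Rates).** *For $n\ge n_0$ and $\log n\le L\le\sqrt n$, with constants depending only on $p$,*
$$\begin{aligned}
c\,\kappa^{1/p}&\le\mathcal R_p\le C\kappa^{1/p}, && p>4,\\
c\,\kappa^{1/4}&\le\mathcal R_4\le C\big(\kappa\log(e/\kappa)\big)^{1/4},\\
c\max\{\kappa^{1/p},(\kappa/\log n)^{1/3}\}&\le\mathcal R_p\le C\kappa^{1/4}, && 1\le p<4.
\end{aligned}$$
*Moreover, $\mathcal E\to0$ in probability is achievable for all classes of complexity at most $L=L_n$, uniformly in $\mu$, if and only if $L_n=o(\sqrt n)$.*

*Proof.* Combine Theorem 3.1 with Theorem 3.2 at $u=1/120$ and at $u=(\kappa/\log n)^{1/3}/120$. If $L_n>\sqrt n$, apply Theorem 3.2 with $L=\sqrt n$. ∎

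### 3.3. Two Computable Procedures

For one policy, it is enough to modify the VGC by perturbing all coordinates at once.

**Proposition 3.4 (Evaluation with One Additional Solve).** *Fix a plug-in policy with $0<a_{\min}\le a_j\le a_{\max}$ for all $j$. Let $h=a_{\min}n^{-2/3}/6$, $h_j=h/a_j$ and $\delta_j=(2h_j+h_j^2)^{1/2}\zeta_j$. Define*
$$\hat U=Z^\top x(Z)-\frac{V(Z+\delta)-V(Z)}h.$$
*Then $\mathbb E|\hat U-\mu^\top x(Z)|\le Cn^{5/6}$, where $C$ may also depend on $a_{\max}$.*

Unlike Theorem 3.5 of GHR, this bound needs no assumption on solution stability. For policy learning, a small randomized split suffices.

**Proposition 3.5 (Policy Learning).** *Suppose the class has complexity at most $L\le\sqrt n$. Let $\tau=(L/n^2)^{1/3}$, $Z^+=Z+\sqrt\tau\,\zeta$ and $Z^-=Z-\zeta/\sqrt\tau$. If $\hat\theta$ minimizes $(Z^-)^\top x(Z^+,\theta)$, then*
$$\mathbb E\,\mu^\top x(Z^+,\hat\theta)\le\mathbb E\inf_{\theta\in\Theta}\mu^\top x(Z,\theta)+Cn^{5/6}L^{1/3}.$$

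The benchmark is an oracle that uses all the data and then chooses $\theta$ knowing $\mu$. Both proofs are in Appendix B.3.

## 4. Estimating Out-of-Sample Performance for Weakly-Coupled Problems

We now return to the setting of GHR. One definition covers both of their problem classes.

**Definition 4.1 (Decoupling).** *An $(S,N)$-decoupling consists of a partition of $\{1,\dots,n\}$ into blocks $B_k$ of size at most $S$, measurable rules $y(\cdot,\omega):\mathbb R^n\to[0,1]^n$ for $\omega\in\Omega$, and a known map $\omega(z,\theta)$, such that:*

*(a) the coordinates of $y(z,\omega)$ in $B_k$ depend on $z$ only through its coordinates in $B_k$;*

*(b) for every $z$, the set $\{y(z,\omega):\omega\in\Omega\}$ has at most $N$ elements.*

*Its defect is $\Delta=\sup_\theta|x(Z,\theta)-y(Z,\omega(Z,\theta))|_1$.*

Our estimator fixes the coupling at its realized value, splits the data at several noise levels, and extrapolates to zero added noise. Let $R=\lceil\log_2n\rceil$. For $i=1,\dots,R$, set
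$$\phi_i=\frac{(2i-1)\pi}{4R},\qquad t_i=\frac{\sin^2\phi_i}{4\sqrt S},\qquad w_i=\frac{(-1)^{i-1}}R\cot\phi_i.$$
Define
$$\hat U(\theta)=\sum_{i=1}^Rw_i\big(Z-\zeta/\sqrt{t_i}\big)^\top y\big(Z+\sqrt{t_i}\,\zeta,\ \omega(Z,\theta)\big).\tag{4.1}$$

**Theorem 4.2 (Uniform Evaluation under Weak Coupling).** *Under Assumption 2.1, for any $(S,N)$-decoupling and any $\epsilon\in(0,1)$, the estimator (4.1) satisfies, with probability at least $1-\epsilon$,*
$$\sup_{\theta\in\Theta}\big|\hat U(\theta)-\mu^\top x(Z,\theta)\big|\le C_\mu\Delta+C\sqrt{nS\log(nN/\epsilon)}\,\log n.$$

**Proof Intuition.** For a fixed $\omega$, expected performance is analytic in the added noise level, on a disc whose radius depends only on $S$. Extrapolation therefore reduces the bias geometrically in $R$. The choice of nodes keeps the resulting amplification of noise linear in $R$.

**Corollary 4.3 (The Problem Classes of GHR).** *Each of the following bounds holds with probability at least $1-\epsilon$.*

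*(i) Coupling by variables. Suppose $x=(x^0,x^1,\dots,x^K)$, where $x^0$ lies in a finite set $\mathcal X^0$ and each subproblem has at most $S$ coordinates. Given $x^0$, suppose subproblem $k$ selects among at most $\mathcal X_{\max}$ fixed candidates by minimizing $\varphi(\theta)^\top g_k(z^k,x^k,x^0)$. Here $\varphi(\theta)\in\mathbb R^d$, and ties are broken by a fixed rule. Then*
$$n\mathcal E\le C\log n\,\sqrt{nS\big(d\log(3K\mathcal X_{\max}^2)+\log(n|\mathcal X^0|/\epsilon)\big)}.$$

*(ii) Coupling by constraints. Suppose $x(z,\theta)$ maximizes $r(z,\theta)^\top x$ over the nonempty set $\{x\in[0,1]^n:\sum_jA_jx_j\le\beta\}$, and all slopes $a_j(\theta)$ are nonzero. Suppose the functions $(j,z_j)\mapsto r_j(z,\theta)-A_j^\top\lambda$, indexed by $\theta$ and $\lambda\ge0$, have pseudo-dimension at most $d$, where $d\ge1$. Then*
$$n\mathcal E\le C\log n\,\sqrt{nd\log(n/\epsilon)}.$$

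Part (i) uses essentially Assumptions 4.1 and 4.2 of GHR. Part (ii) uses their Assumption 4.6, but needs neither strict feasibility nor their eigenvalue condition. Neither part requires smoothness in $\theta$. If some slopes vanish in (ii), Theorem 4.2 still applies, with $\Delta$ at most the largest number of zero reduced costs. The proofs are in Appendix D.

**Remark 4.4 (Optimality).** Take $\mathcal X=[0,1]^n$, $\nu_j=C_\mu=1$ and $x_j=\mathbb I\{Z_j<0\}$. At $\mu=0$ the performance is zero. At $\mu=n^{-1/2}\mathbf 1$ it exceeds $\sqrt n/4$ with probability $1-o(1)$. The two data distributions have total variation distance below $0.4$. Under one of them, any estimator therefore errs by at least $\sqrt n/8$ with probability at least $0.3-o(1)$.

## 5. Conclusion

Weak coupling determines how fast a policy class can be evaluated, but it is not needed for consistency. With it, the optimal relative error is $n^{-1/2}$ up to logarithms. Without it, uniformly consistent evaluation is possible in the worst case exactly when the complexity is $o(\sqrt n)$. Two questions remain open. The first is whether the optimal expected error has exponent $1/4$, $1/3$, or an intermediate value in $\kappa$. The second is whether Theorem 3.1 can be attained with polynomially many calls to an optimization oracle.

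## Appendix A. Background Results

We use Pinsker's, Hoeffding's and McDiarmid's inequalities, Gaussian concentration, the Gaussian Poincaré inequality, symmetrization and Sauer's lemma in their standard forms; see Boucheron et al. (2013). A standard normal $G$ satisfies $\|G\|_q\le\sqrt q$ for $q\ge1$. Bounding a maximum by a sum gives
$$\Big\|\max_{i\le e^L}|X_i|\Big\|_L\le e\max_i\|X_i\|_L.\tag{A.1}$$

**Lemma A.1 (Change of Noise Level).** *For $\tau>0$, the total variation distance between $\mathcal N(\mu,\Sigma)$ and either of $\mathcal N(\mu,(1+\tau)^{\pm1}\Sigma)$ is at most $\tau\sqrt{n/8}$.*

*Proof.* The Kullback–Leibler divergence of the law with smaller covariance from the law with larger covariance is
$$\frac n2\Big(\log(1+\tau)-\frac\tau{1+\tau}\Big)\le\frac{n\tau^2}4.$$
Apply Pinsker's inequality. ∎

**Lemma A.2 (Rotation).** *Let $f$ be $A_j$-Lipschitz in its $j$th coordinate, and let $\xi'_j=\xi_j\cos\alpha_j+\zeta_j\sin\alpha_j$. For $q\ge1$,*
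$$\|f(\xi')-f(\xi)\|_q\le\Big(q\sum_jA_j^2\alpha_j^2/\nu_j\Big)^{1/2}.$$

*Proof.* For $t\in[0,1]$, let
$$\xi^t_j=\xi_j\cos(t\alpha_j)+\zeta_j\sin(t\alpha_j),\qquad \zeta^t_j=-\xi_j\sin(t\alpha_j)+\zeta_j\cos(t\alpha_j).$$
The pair $(\xi^t,\zeta^t)$ has the same law as $(\xi,\zeta)$. Since $f$ is differentiable almost everywhere, almost surely
$$f(\xi')-f(\xi)=\int_0^1\sum_j\partial_jf(\xi^t)\,\alpha_j\zeta_j^t\,dt.$$
Given $\xi^t$, the integrand is a centered Gaussian with variance at most $\sum_jA_j^2\alpha_j^2/\nu_j$. Minkowski's inequality completes the proof. ∎

**Lemma A.3 (Uniform Deviations).** *Let $f_k(\omega)$ be processes that are independent across $k$, with $|f_k|\le c_k$. Suppose the vector $(f_k(\omega))_k$ always takes at most $N$ values as $\omega$ varies. With probability at least $1-\epsilon$,*
$$\sup_\omega\Big|\sum_k\big(f_k(\omega)-\mathbb Ef_k(\omega)\big)\Big|\le C\Big(\log(2N/\epsilon)\sum_kc_k^2\Big)^{1/2}.$$

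*Proof.* Symmetrization and the sub-Gaussian maximal inequality bound the expected supremum by $2(2\log(2N)\sum_kc_k^2)^{1/2}$. Apply McDiarmid's inequality with differences $2c_k$. ∎

**Theorem A.4 (Fan 1953).** *Let $\mathcal D$ be a compact convex subset of a Hausdorff topological vector space, and let $\Pi$ be a convex set. Suppose $F:\mathcal D\times\Pi\to\mathbb R$ is convex and lower semicontinuous in its first argument and concave in its second. Then $\min_{\mathcal D}\sup_\Pi F=\sup_\Pi\min_{\mathcal D}F$.*

## Appendix B. Upper Bounds for Arbitrary Feasible Regions

### B.1. Proof of Lemma 2.3

Under (F), condition on $Z$. The supremum is then over at most $e^L$ centered Gaussians of variance at most $n/\nu_{\min}$, so (A.1) applies.

Under (P), put $\eta=a_{\min}/\sqrt n$. Fix $\theta_0\in\Theta_0$, and write $a_j=a_j(\theta_0)$ and $f(v)=V(\mu+v,\theta_0)$. Define $\xi'$ as in Lemma A.2 with $\alpha_j=\arcsin(\eta/a_j)$. The function $f$ is $|a_j|$-Lipschitz in coordinate $j$, and $|a_j\alpha_j|\le\pi\eta/2$. Hence $X_{\theta_0}=|f(\xi')-f(\xi)|/\eta$ satisfies
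$$\|X_{\theta_0}\|_L\le\frac\pi2\sqrt{nL/\nu_{\min}}.$$

Now let $\theta$ be approximated by $\theta_0$, and put $x=x(Z,\theta)$. Since $x$ is optimal for $r(Z,\theta)$ and $\mathcal X\subseteq[0,1]^n$,
$$r(Z,\theta_0)^\top x\le f(\xi)+|r(Z,\theta)-r(Z,\theta_0)|_1\le f(\xi)+\frac{n+|Z|_1}n.$$
Since $x$ is feasible,
$$f(\xi')\le r(Z,\theta_0)^\top x+\sum_ja_j(\xi'_j-\xi_j)x_j.$$
Here $a_j(\xi'_j-\xi_j)=\eta\zeta_j-a_j(1-\cos\alpha_j)\xi_j$, and $|a_j|(1-\cos\alpha_j)\le\eta^2/|a_j|\le\eta/\sqrt n$. Combining these bounds and dividing by $\eta$ gives, for all $\theta$ simultaneously,
$$-\zeta^\top x(Z,\theta)\le\max_{\theta_0\in\Theta_0}X_{\theta_0}+\frac{n+|Z|_1}{a_{\min}\sqrt n}+\frac{|\xi|_1}{\sqrt n}.$$
By (A.1) and Minkowski's inequality, the right side has $\|\cdot\|_L$ norm at most $C\sqrt{nL}$. Replacing $\zeta$ by $-\zeta$ handles the other sign. ∎

### B.2. Proof of Theorem 3.1

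Define the seminorm $[v]_z=\sup_\theta|v^\top x(z,\theta)|$. It satisfies $[v]_z\le\sqrt n\,|v|_2$. The estimator associated with $\hat\mu(Z)\in\mathcal M$ has error $\mathcal E=[\hat\mu(Z)-\mu]_Z/n\le2C_\mu$.

**Step 1: The posterior mean.** Draw $\mu$ from a finitely supported prior on $\mathcal M$, and let $m=\mathbb E[\mu\mid Z]$. We claim that
$$\mathbb P\big([\mu-m]_Z>un\big)\le C\kappa/u^4\qquad\text{for all }u>0,\tag{B.1}$$
with $C$ independent of the prior. We may assume $u\le2C_\mu$.

For $\tau>0$, introduce $Y=\mu+\zeta/\sqrt\tau$ and $m'=\mathbb E[\mu\mid Z,Y]$. By Jensen's inequality,
$$[m'-Y]_Z\le\mathbb E\big([\mu-Y]_Z\mid Z,Y\big).$$
The triangle inequality and Lemma 2.3 then give
$$\big\|[\mu-m']_Z\big\|_L\le2\big\|[\mu-Y]_Z\big\|_L\le2C_0\sqrt{nL/\tau}.\tag{B.2}$$

The statistic $Z'=(Z+\tau Y)/(1+\tau)$ is sufficient. Given $\mu$, it has law $\mathcal N(\mu,\Sigma/(1+\tau))$. Thus $m'=g(Z')$ for some function $g$ with values in $\mathcal M$. The optimality of $m$ and Lemma A.1 yield
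$$\mathbb E|\mu-m|_2^2\le\mathbb E|\mu-g(Z)|_2^2\le\mathbb E|\mu-m'|_2^2+4C_\mu^2n\cdot\tau\sqrt{n/8}.$$
By orthogonality of conditional expectations,
$$\mathbb E|m'-m|_2^2=\mathbb E|\mu-m|_2^2-\mathbb E|\mu-m'|_2^2\le C\tau n^{3/2}.\tag{B.3}$$

Choose $\tau=16e^2C_0^2L/(u^2n)$. Markov's inequality applied to (B.2) and (B.3) gives
$$\mathbb P\big([\mu-m']_Z>un/2\big)\le e^{-L},\qquad \mathbb P\big([m'-m]_Z>un/2\big)\le\frac{C\tau\sqrt n}{u^2}\le\frac{C\kappa}{u^4}.$$
Finally, $e^{-L}\le1/n\le(2C_\mu)^4\kappa/u^4$. This proves (B.1).

**Step 2: Removing the prior.** Let $\mathcal D$ be the set of measurable maps $\mathbb R^n\to\mathcal M$. As a subset of $L^2(\mathcal N(0,\Sigma);\mathbb R^n)$, it is convex, closed and bounded, hence weakly compact. Let $\Pi$ be the set of finitely supported priors on $\mathcal M$.

For a loss $\ell$ that is convex, nondecreasing and Lipschitz on $[0,2C_\mu]$, put
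$$F(\hat\mu,\pi)=\mathbb E_\pi\,\ell\big([\hat\mu(Z)-\mu]_Z/n\big).$$
This function is affine in $\pi$ and convex in $\hat\mu$. It is norm-continuous in $\hat\mu$, because the density of $\mathcal N(\mu,\Sigma)$ with respect to $\mathcal N(0,\Sigma)$ is square-integrable. It is therefore weakly lower semicontinuous.

By Theorem A.4 and (B.1), there is one $\hat\mu$ such that, for every $\mu\in\mathcal M$,
$$\mathbb E_\mu\,\ell(\mathcal E)\le\ell(0)+\int_0^{2C_\mu}\ell'(v)\min\{1,C\kappa v^{-4}\}\,dv.$$
For (i), take $\ell(v)=(2v/u-1)^+$, which is at least $\mathbb I\{v>u\}$. For (ii), take $\ell(v)=v^p$. Evaluating the integrals proves the theorem. ∎

### B.3. Proofs of Propositions 3.4 and 3.5

*Proof of Proposition 3.4.* Let $f(v)=V(\mu+v)$, $H=\operatorname{diag}(1+h_j)$ and $T=\xi^\top x(Z)$. The estimation error is $T-(f(\xi+\delta)-f(\xi))/h$.

We have $\xi+\delta=H\xi'$, where $\xi'$ is the rotation with $\tan\alpha_j=(2h_j+h_j^2)^{1/2}$. In particular, $\alpha_j^2\le3h_j$. Lemma A.2 applied to $v\mapsto f(Hv)$ gives
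$$\mathbb E|f(\xi+\delta)-f(H\xi)|/h\le C\sqrt{n/h}\le Cn^{5/6}.$$

Put $T'=\xi^\top x(\mu+H\xi)$. Each of the two optimizers is feasible for the other problem, and $a_jh_j=h$. Hence
$$T'\le\frac{f(H\xi)-f(\xi)}h\le T.$$
It remains to bound $\mathbb E(T-T')$.

Let $g(v)=v^\top x(\mu+v)$. Then $T=g(\xi)$ and $|T'-g(H\xi)|\le n^{-2/3}|\xi|_1$. Put $s_j=(1+h_j)^2-1\le n^{-2/3}/2$. The $\chi^2$ divergence of the law of $H\xi$ from that of $\xi$ is
$$\prod_j(1-s_j^2)^{-1/2}-1\le n^{-1/3}.$$
By the Cauchy–Schwarz inequality,
$$|\mathbb Eg(\xi)-\mathbb Eg(H\xi)|\le n^{-1/6}\|g(\xi)\|_2\le Cn^{5/6}.\qquad∎$$

*Proof of Proposition 3.5.* The vectors $Z^+$ and $Z^-$ are independent. Moreover, $Z^+\sim\mathcal N(\mu,(1+\tau)\Sigma)$, and $Z^--\mu$ has the law of $\tau^{-1/2}(Z^+-\mu)$. Since $\tau\le1$, Lemma 2.3 with precisions $\nu_j/(1+\tau)$ gives
$$\mathbb E\,\mu^\top x(Z^+,\hat\theta)\le\mathbb E\inf_\theta\mu^\top x(Z^+,\theta)+C\sqrt{nL/\tau}.$$
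The infimum is bounded in absolute value by $C_\mu n$. By Lemma A.1, replacing $Z^+$ by $Z$ changes its expectation by at most $C\tau n^{3/2}$. Substitute the value of $\tau$. ∎

## Appendix C. Proof of Theorem 3.2

All constants in this appendix are absolute, and $n$ is large. Set
$$\alpha=\max\{30u,(2\log n)^{-1/2}\}\le\tfrac14.$$
Let $k$ be the largest power of two not exceeding $\min\{(\alpha/(30u))^2,n^{1/3}\}$. Put
$$d=\lfloor n/(4k)\rfloor,\qquad N=\lfloor e^L/k\rfloor,\qquad\lambda=\log N,\qquad s=\alpha^2d.$$
Then $d\ge n/(5k)\ge n^{2/3}/5$, $L/2\le\lambda\le\sqrt n$, and $s\ge cn^{2/3}/\log n$.

### C.1. A Single Decoding Problem

For $c\in\{\pm1\}^d$ and $y\in\mathbb R^d$, define the information density
$$\iota(c,y)=\sum_{j=1}^d\big(\alpha c_jy_j-\log\cosh(\alpha y_j)\big).$$
Thus $e^{\iota(c,\cdot)}$ is the density of $\mathcal N(\alpha c,I)$ with respect to the uniform mixture of these laws over $c$.

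Let $\iota^*=\iota(c,Y)$ with $Y\sim\mathcal N(\alpha c,I)$. Its law does not depend on $c$. Since $0\le\log\cosh t\le t^2/2$, its mean lies in $[s/4,s]$. Each summand is $2\alpha$-Lipschitz, so its variance is at most $4s$ by the Poincaré inequality. By Chebyshev's inequality, $\iota^*$ is within $3\sqrt s$ of its mean with probability at least $5/9$.

Cover this range by $\lceil6\sqrt s/\lambda\rceil$ intervals of length $\lambda$. One of them yields a number $\gamma\in[s/4-3\sqrt s,\ s+3\sqrt s]$ with
$$\beta:=\mathbb P(\gamma\le\iota^*\le\gamma+\lambda)\ge\tfrac1{13}\min\{1,\lambda/\sqrt s\}.\tag{C.1}$$
Put $M=\lfloor e^\gamma/2\rfloor$, so that $M\ge e^\gamma/4$.

Draw a codebook $\mathcal C$ of $MN$ independent uniform words in $\{\pm1\}^d$, arranged in $N$ cells of size $M$. Then draw $\sigma$ in one of two equally likely ways:

- Under $\mathbb P_0$, $\sigma$ is a fresh uniform word.
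- Under $\mathbb P_1$, $\sigma=c_J$ for a uniform index $J$ of the codebook.

We observe $\mathcal C$ and $Y\sim\mathcal N(\alpha\sigma,I)$. Let $\hat c_i$ maximize $c^\top Y$ in cell $i$, and put $O_i=\sigma^\top\hat c_i$.

**Lemma C.1 (The Successful Cell Cannot Be Identified).** *Every estimator $\hat O$ based on $(\mathcal C,Y)$ satisfies $\max_i|\hat O_i-O_i|\ge d/4$ with probability at least $\beta/20$.*

*Proof.* Let $f_0$ and $f_1$ be the probabilities of this failure under $\mathbb P_0$ and $\mathbb P_1$.

Call an outcome *exceptional* if some codeword has inner product greater than $d/2$ with $\sigma$, where the index $J$ is excluded under $\mathbb P_1$. We have $\log(MN)\le s+3\sqrt s+\lambda\le3d/32$. By Hoeffding's inequality, exceptional outcomes have probability at most $MNe^{-d/8}\le\varepsilon:=e^{-d/32}$ under either law.

Under $\mathbb P_1$, let $A$ be the event that $\iota(c_J,Y)\in[\gamma,\gamma+\lambda]$ and $J$ is the unique maximizing index in its cell. Given $(J,c_J,Y)$, every other word $c$ satisfies $\mathbb Ee^{\iota(c,Y)}=1$. The probability that some other word in the cell has $\iota(c,Y)\ge\gamma$ is therefore at most $Me^{-\gamma}\le1/2$. Since $\iota(c,Y)$ increases with $c^\top Y$, we obtain $\mathbb P_1(A)\ge\beta/2$.

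Let $\hat J$ be the first maximizing index in the first cell with $\hat O_i>3d/4$. If there is no such cell, let $\hat J=\varnothing$. Suppose that the estimator does not fail and the outcome is not exceptional. Under $\mathbb P_0$ we then have $\hat J=\varnothing$. Under $\mathbb P_1$ we have $\hat J=J$ on $A$.

Given $J=j$, the law of $(\mathcal C,Y)$ under $\mathbb P_1$ has density $e^{\iota(c_j,Y)}$ with respect to its law under $\mathbb P_0$. Consequently,
$$\mathbb P_1\big(\hat J=J,\ \iota(c_J,Y)\le\gamma+\lambda\big)\le\frac{e^{\gamma+\lambda}}{MN}\sum_j\mathbb P_0(\hat J=j)\le4(f_0+\varepsilon).$$
Thus $\beta/2\le f_1+4f_0+5\varepsilon$. Since $\beta\ge cn^{-1/2}$, it follows that $(f_0+f_1)/2\ge\beta/20$ for large $n$. ∎

### C.2. Embedding in a Plug-in Class

Take $k$ independent copies $(\mathcal C_g,\sigma_g)$, $g=1,\dots,k$, of the preceding construction. Let $h_1,\dots,h_k\in\{\pm1\}^{2k}$ be rows of a Sylvester–Hadamard matrix other than the all-ones row. They are orthogonal to each other and to $\mathbf 1$.

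Use $2kd\le n/2$ coordinates as *signal coordinates*, and the remaining $n'\ge n/2$ as *selector coordinates*. Let $\Theta=\{1,\dots,k\}\times\{1,\dots,N\}$, so that $|\Theta|\le e^L$. Choose words $w_\theta\in\{0,1\}^{n'}$ at pairwise Hamming distance at least $n/8$. Random words have this property with positive probability, because $e^{2\sqrt n}e^{-n'/8}<1$.

Define
$$\mathcal X=\Big\{\Big(\tfrac12(\mathbf 1-h_g\otimes c),\ w_{(g,i)}\Big):\ (g,i)\in\Theta,\ c\text{ in cell }i\text{ of }\mathcal C_g\Big\},$$
$$b(\theta)=\big(\mathbf 0,\ 32(\mathbf 1-2w_\theta)\big),\qquad \mu=\Big(\frac\alpha{\sqrt{2k}}\sum_{g=1}^kh_g\otimes\sigma_g,\ \mathbf 0\Big).$$

If $k=1$, then $\mu\in\mathcal M$ surely. If $k>1$, then $\alpha^2=1/(2\log n)$. Hoeffding's inequality and a union bound then give $\mathbb P(\mu\notin\mathcal M)\le ne^{-1/\alpha^2}=1/n$. Also, $|\xi|_1\le2n$ except with probability $e^{-n/2}$. Call an outcome *regular* if $\mu\in\mathcal M$ and $|\xi|_1\le2n$. On regular outcomes, $|Z|_1\le3n$.

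Project the signal coordinates of $Z$ to obtain
$$Y_g=(2k)^{-1/2}(h_g^\top\otimes I)Z_{\rm signal}.$$
Then $Y_g$ equals $\alpha\sigma_g$ plus standard Gaussian noise. These noises are independent across $g$, and the rest of $Z$ is independent noise.

Under policy $\theta=(g,i)$, using a selector other than $w_\theta$ increases the offset cost by at least $32\cdot n/8=4n$. On regular outcomes, this policy therefore selects the word $\hat c_{g,i}$ that maximizes $c^\top Y_g$ in its own cell. By orthogonality,
$$\mu^\top x(Z,(g,i))=-\alpha\sqrt{k/2}\;\sigma_g^\top\hat c_{g,i}.$$
Furthermore,
$$\alpha\sqrt{k/2}\cdot\frac d4\ge\frac{\alpha n}{30\sqrt k}\ge un.$$
Thus, on regular outcomes, any estimator with $\mathcal E<u$ determines all the overlaps in all $k$ copies with error below $d/4$.

Given $Z$ and the codebooks, the $\sigma_g$ are independent. The conditional law of $\sigma_g$ depends only on $(\mathcal C_g,Y_g)$. Hence the conditional probability of success in all copies is at most the product of the optimal conditional success probabilities of the individual copies. These factors are independent, and each has mean at most $1-\beta/20$ by Lemma C.1. Therefore
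$$\mathbb P(\mathcal E\ge u,\ \mu\in\mathcal M)\ge1-e^{-k\beta/20}-1/n-e^{-n/2}.\tag{C.2}$$

By (C.1) and the choice of $k$,
$$k\beta\ge c\min\{1,k^{3/2}\kappa/\alpha\}\ge c'\min\{1,\kappa\alpha^2/u^3\}.$$
The last expression is at least a constant multiple of $n^{-1/2}$, so it absorbs the last two terms of (C.2). Also, $\alpha^2\ge\frac12\max(u^2,1/\log n)$.

Finally, (C.2) holds for estimators that depend arbitrarily on the codebooks, of which there are finitely many. Some fixed choice of codebooks therefore satisfies the bound for every estimator. Bounding the average over $\mu\in\mathcal M$ by the supremum proves the theorem. ∎

## Appendix D. Weakly-Coupled Problems

### D.1. Proof of Theorem 4.2

**Step 1: The weights.** Under the change of variable $v=1-8\sqrt S\,t$, the nodes $t_i$ become the zeros $v_i=\cos2\phi_i$ of the Chebyshev polynomial $T_R$. The point $t=0$ becomes $v=1$. The Lagrange weights at this point are
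$$\frac{T_R(1)}{T_R'(v_i)(1-v_i)}=\frac{(-1)^{i-1}\sin2\phi_i}{R(1-\cos2\phi_i)}=w_i.$$
Hence $\sum_iw_iP(t_i)=P(0)$ for every polynomial $P$ of degree below $R$. The bounds $\cot\phi\le1/\phi$ and $\sin\phi\ge2\phi/\pi$ on $(0,\pi/2)$ give
$$\sum_i|w_i|\le2+\log R,\qquad\sum_i|w_i|t_i^{-1/2}\le2\pi RS^{1/4}.\tag{D.1}$$

**Step 2: The bias.** For a fixed $\omega$, put
$$F_t(\omega)=\mu^\top y(Z+\sqrt t\,\zeta,\omega),\qquad\psi_\omega(t)=\mathbb EF_t(\omega).$$
After standardizing the noise, a block of size $s\le S$ contributes to $\psi_\omega(t)$ an integral
$$\int_{\mathbb R^s}g(v)\,\big(2\pi(1+t)\big)^{-s/2}\exp\Big(-\frac{|v|_2^2}{2(1+t)}\Big)\,dv,\qquad|g|\le C_\mu s.$$
This integral is holomorphic on $\operatorname{Re}t>-1$. For complex $|t|\le1/(2\sqrt S)$, its modulus is at most
$$C_\mu s\Big(\frac{|1+t|}{\operatorname{Re}(1+t)}\Big)^{s/2}\le C_\mu s\,(1+1/S)^{S/4}\le e^{1/4}C_\mu s.$$
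Thus $|\psi_\omega|\le e^{1/4}C_\mu n$ on this disc.

The nodes lie within half its radius. By Cauchy's estimates, the Taylor polynomial of $\psi_\omega$ of degree $R-1$ has error at most $e^{1/4}C_\mu n2^{1-R}\le C$ at every node. Step 1 gives
$$\sup_\omega\Big|\sum_iw_i\psi_\omega(t_i)-\psi_\omega(0)\Big|\le C(2+\log R).\tag{D.2}$$

**Step 3: The fluctuations.** Let $\Lambda=\log(nN/\epsilon)$. For each $t$, the variable $F_t(\omega)$ is a sum of independent block terms bounded by $C_\mu|B_k|$, and $\sum_k|B_k|^2\le nS$. By Lemma A.3 and a union bound, with probability at least $1-\epsilon/2$,
$$\sup_\omega|F_t(\omega)-\psi_\omega(t)|\le C\sqrt{nS\Lambda}\qquad\text{for all }t\in\{0,t_1,\dots,t_R\}.\tag{D.3}$$

Next, put
$$G_i(\omega)=(\xi-\zeta/\sqrt{t_i})^\top y(Z+\sqrt{t_i}\,\zeta,\omega).$$
The vector $\xi-\zeta/\sqrt{t_i}$ is independent of $Z+\sqrt{t_i}\,\zeta$. Conditionally on the latter, $G_i$ ranges over at most $N$ centered Gaussians of variance at most $2n/(t_i\nu_{\min})$. With probability at least $1-\epsilon/2$,
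$$\sup_\omega|G_i(\omega)|\le C\sqrt{n\Lambda/t_i}\qquad\text{for all }i.\tag{D.4}$$

These bounds are uniform in $\omega$, so they apply at $\omega=\omega(Z,\theta)$. At this value,
$$\hat U(\theta)=\sum_iw_i\big(F_{t_i}(\omega)+G_i(\omega)\big),\qquad|\mu^\top x(Z,\theta)-F_0(\omega)|\le C_\mu\Delta.$$
Combining (D.1)–(D.4) proves the theorem. ∎

### D.2. Proof of Corollary 4.3

(i) Let $\omega=(\theta,x^0)$. Let $y(z,\omega)$ consist of $x^0$ and the subproblem solutions given $x^0$. The coordinates of $x^0$ are constant in $z$, so they can be treated as singleton blocks. Choosing the realized value of $x^0$ gives $\Delta=0$.

For fixed $z$ and $x^0$, the solutions are determined by the signs of at most $H=K\mathcal X_{\max}^2$ linear forms in $\varphi(\theta)$. An arrangement of $H$ hyperplanes in $\mathbb R^d$ has at most $\sum_{i\le d}2^i\binom Hi\le(1+2H)^d$ faces. Hence $N\le|\mathcal X^0|(1+2H)^d$, as in Lemma C.1 of GHR. Apply Theorem 4.2.

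(ii) Let $\omega=(\theta,\lambda)$ and $y_j(z,\omega)=\mathbb I\{r_j(z,\theta)>A_j^\top\lambda\}$. Let $\omega(Z,\theta)$ use any optimal dual solution. Then $S=1$, and $N\le(n+1)^d$ by Sauer's lemma. Complementary slackness gives
$$\Delta\le\sup_{\theta,\lambda}\sum_j\mathbb I\{r_j(Z,\theta)=A_j^\top\lambda\}.$$
For fixed $(\theta,\lambda)$, these indicators are independent. They have mean zero because the slopes are nonzero. Each is the difference of a weak and a strict threshold indicator, so they form at most $(n+1)^{2d}$ patterns. By Lemma A.3, $\Delta\le C\sqrt{nd\log(n/\epsilon)}$ with probability at least $1-\epsilon/2$. Apply Theorem 4.2 with $\epsilon/2$. ∎

## References

Axelrod B, Garg S, Sharan V, Valiant G (2020). Sample amplification: Increasing dataset size even when learning is impossible. *ICML*. arXiv:1904.12053.

Boucheron S, Lugosi G, Massart P (2013). *Concentration Inequalities*. Oxford University Press.

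Chen J, Lei L, Sudijono T, Sun L, Xie T (2025). Compound selection decisions: An almost SURE approach. arXiv:2511.11862.

Cook JR, Stefanski LA (1994). Simulation-extrapolation estimation in parametric measurement error models. *J. Amer. Statist. Assoc.* 89.

Dytso A, Bustin R, Tuninetti D, Devroye N, Poor HV, Shamai S (2016). On the minimum mean $p$-th error in Gaussian noise channels and its applications. arXiv:1607.01461.

Fan K (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* 39.

Feldman V, Kale S, Majid M, Talwar K (2026). Data-dependent probability estimation via sample amplification. arXiv:2611.28399.

Gupta V, Huang M, Rusmevichientong P (2021). Debiasing in-sample policy performance for small-data, large-scale optimization. arXiv:2107.12438. Published in *Operations Research* (2024).

Gupta V, Rusmevichientong P (2021). Small-data, large-scale linear optimization with uncertain objectives. *Management Science* 67(1):220–241.

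Leiner J, Duan B, Wasserman L, Ramdas A (2023). Data fission: Splitting a single data point. *J. Amer. Statist. Assoc.*

Liu S, Panigrahi S, Soloff JA (2024). Cross-validation with antithetic Gaussian randomization. arXiv:2412.14423.

Low GH, Kliuchnikov V, Wiebe N (2019). Well-conditioned multiproduct Hamiltonian simulation. arXiv:1907.11679.

Oliveira NL, Lei J, Tibshirani RJ (2024). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. *Electron. J. Statist.* 18.

Pisier G (1986). Probabilistic methods in the geometry of Banach spaces. *Probability and Analysis*, Lecture Notes in Mathematics 1206. Springer.

Polyanskiy Y, Poor HV, Verdú S (2010). Channel coding rate in the finite blocklength regime. *IEEE Trans. Inform. Theory* 56.
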